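\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newcommand{\Id}{{\rm Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.}\ \ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Dimension-free stability of the Gaussian product inequality and a sharp reverse inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We strengthen the Gaussian product inequality (GPI), in every dimension and for all positive exponents, by an explicit factor that measures the correlations. For exponents $a_i\ge1$ it reads
$E[\prod|X_i|^{a_i}]\ge(1+c\min\{1,\sum_{i<j}a_ia_j\rho_{ij}^2\})\prod E[|X_i|^{a_i}]$,
where $c>0$ is universal, and the order is optimal near equality. We also prove a sharp reverse GPI, by way of an identity for imaginary exponents. As consequences, we obtain a stable form of the real polarization inequality and a proof of the Yuan--Parrilo conjecture on permanents.
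\end{abstract}

\section{Introduction and main results}

How does dependence affect the size of a product of Gaussian variables? The Gaussian product inequality (GPI) says that it can only increase the moments: for a centered Gaussian vector $(X_1,\dots,X_n)$ and $a_1,\dots,a_n>0$,
\begin{equation}\label{GPI}
E\left[\prod_{i=1}^n|X_i|^{a_i}\right]\ge\prod_{i=1}^nE[|X_i|^{a_i}].
\end{equation}
It was conjectured by Frenkel \cite{Fr} for equal even exponents, in connection with the real linear polarization problem, and by Li and Wei \cite{LW} in general.

After the work of Lan, Hu and Sun \cite{LHS}, Russell and Sun \cite{RS} proved (\ref{GPI}) for $n=3$ and exponents $(2,2m_2,2m_3)$. Herry, Malicet and Poly \cite{HMP} then treated all even exponents for $n=3$. In 2026, Mart\'inez and Ortega-Moreno \cite{MO} solved the polarization problem (see \cite{GOP} for weights), and Ouimet and Greaves \cite{OG} proved (\ref{GPI}) in full, with equality only under independence. Extensions to completely monotone functions and to Wishart minors can be found in \cite{MO2} and \cite{Zhao,Wang}, respectively.

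This leaves the question of how far apart the two sides of (\ref{GPI}) are. Hu, Zhao and Zhou \cite{HZZ} gave bounds for $n=2$ and asked about $n=3$. Here we bound the ratio of the two sides from below and from above for every $n$.

By scaling, we take all variances equal to $1$. Let $R=(\rho_{ij})$ be the correlation matrix, which may be singular, and let $Z$ be a standard Gaussian variable. Define
$$
G_R(a)=\frac{E[\prod_i|X_i|^{a_i}]}{\prod_iE[|Z|^{a_i}]},\qquad L=\{i:a_i\ge1\},\qquad S=\{i:a_i<1\},
$$
and
$$
W_R(a)=\sum_{i<j,\ i,j\in L}a_ia_j\rho_{ij}^2+\sum_{i\in S}a_i\log\Big(1+\sum_{j\ne i}a_j\rho_{ij}^2\Big).
$$
Note that $W_R(a)=0$ if and only if $R=\Id$. Our first result is a stable GPI.

\begin{thm}\label{thm1}
There is a universal constant $c>0$ such that, for every $n$, every correlation matrix $R$ and all $a_1,\dots,a_n>0$,
\begin{equation}\label{SGPI}
G_R(a)\ge1+c\min\{1,W_R(a)\}.
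\end{equation}
Conversely, if all $a_i\ge1$ and $W_R(a)\le\frac18$, then $G_R(a)\le e^{W_R(a)}$.
\end{thm}

Thus, for exponents at least $1$, the deficit $G_R(a)-1$ is comparable to $\sum_{i<j}a_ia_j\rho_{ij}^2$ as soon as either is small, uniformly in $n$ and $a$. In the setting of \cite{RS}, the GPI improves by the factor
$$
1+c\min\{1,\ m_2\rho_{12}^2+m_3\rho_{13}^2+m_2m_3\rho_{23}^2\}.
$$
Neither the logarithm in $W_R$ nor the minimum in (\ref{SGPI}) can be dropped; see Section \ref{sec5}.

For the reverse GPI, let $v_1,\dots,v_n$ be unit vectors in a real Euclidean space with Gram matrix $R$. Write $|a|=\sum_ia_i$ and define
$$
\Pi_R(a)=\max_{\|x\|^2=|a|}\ \prod_{i=1}^n\left(\frac{|\langle v_i,x\rangle|}{\sqrt{a_i}}\right)^{a_i}.
$$
The maximum is attained in the span of the $v_i$, so it depends only on $R$ and $a$. The weighted polarization inequality of \cite{GOP} states that $\Pi_R(a)\ge1$. We show that the Gaussian ratio always lies between these two numbers.

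\begin{thm}\label{thm2}
For every correlation matrix $R$ and all $a_1,\dots,a_n>0$,
\begin{equation}\label{RGPI}
G_R(a)\le\Pi_R(a),
\end{equation}
with equality if and only if $R=\Id$. The bound is sharp for each $R$, in the sense that
$\sup_{s>0}G_R(sa)^{1/s}=\lim_{s\to\infty}G_R(sa)^{1/s}=\Pi_R(a)$.
\end{thm}

The limit is the classical link between the GPI and polarization \cite{Fr}. What is new is that no finite exponent exceeds it. We deduce this from a GPI for imaginary exponents, in which the inequality sign is reversed.

\begin{thm}\label{thm3}
For every centered Gaussian vector with positive variances and all $u_1,\dots,u_n>0$,
$$
\left|E\left[\prod_{j=1}^n|X_j|^{{\rm i}u_j}\right]\right|\le\prod_{j=1}^n\left|E[|X_j|^{{\rm i}u_j}]\right|.
$$
\end{thm}

We give two applications. The first sharpens the polarization inequality of \cite{MO}. Here $\|\cdot\|_F$ is the Frobenius norm.

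\begin{cor}\label{cor1}
There is a universal constant $c>0$ such that, for real unit vectors $v_1,\dots,v_n$ with Gram matrix $R$,
$$
\max_{\|x\|=1}\prod_{i=1}^n|\langle v_i,x\rangle|\ge n^{-n/2}\exp\left(c\|R-\Id\|_F\right).
$$
\end{cor}

For $n=2$ the left side is $(1+|\rho_{12}|)/2$, so the first power of the norm is the right one near $\Id$. The second application is the upper bound conjectured by Yuan and Parrilo \cite[Section 5]{YP} in their van der Waerden type conjecture. They proved the companion lower bound, which is smaller by the factor $n!/n^n$. To our knowledge the upper bound has remained open.

\begin{cor}\label{cor2}
If $A$ is the Gram matrix of $v_1,\dots,v_n\in\mathbb{C}^n$, then
$$
{\rm per}\,A\le\max_{x\in\mathbb{C}^n,\ \|x\|^2=n}\ \prod_{j=1}^n|\langle v_j,x\rangle|^2.
$$
\end{cor}

The paper is organized as follows. Section \ref{sec2} turns an orthogonality relation of Ouimet and Greaves into an exact formula for the deficit. Section \ref{sec3} proves Theorem \ref{thm1}. Section \ref{sec4} proves Theorems \ref{thm2} and \ref{thm3} and the corollaries. Section \ref{sec5} discusses sharpness and what remains open.

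For $I\subset\{1,\dots,n\}$ we write $x_I=\prod_{i\in I}x_i$, and $R_I$ is the principal submatrix indexed by $I$. Empty products and determinants equal $1$. The $N(0,R)$ density is denoted by $\varphi_R$. The letters $c,C$ denote positive universal constants that may change from line to line.

\section{Relation between the deficit and a quadratic form}\label{sec2}

In this section $R$ is positive definite and $G=G_R(a)$. Under a probability measure $P$, with expectation $E$, let $Y,\chi_1,\dots,\chi_n$ be independent, where
\begin{itemize}
\item $Y$ has density proportional to $\varphi_R(y)\prod_i|y_i|^{a_i}$;
\item $\chi_i$ has density proportional to $u^{a_i-1}e^{-u^2/2}$ on $(0,\infty)$.
\end{itemize}
Define
$$
\xi_i={\rm sgn}(Y_i)\chi_i,\qquad Q=\sum_{i<j}\rho_{ij}\xi_i\xi_j,\qquad d\nu=Ge^{-Q}\,dP.
$$

The next lemma is an integrated form of the matrix identity in the proof of \cite[Theorem 1]{OG}. The argument is theirs. We include it because we need sets of size up to four, whereas the GPI needs only sets of size at most one.

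\begin{lem}\label{orth}
The measure $\nu$ is a probability measure, and for all $I,J\subset\{1,\dots,n\}$,
\begin{equation}\label{O}
E_\nu[\xi_I\xi_J]=\delta_{IJ}\,\frac{a_I}{\det R_I}.
\end{equation}
\end{lem}

\pf Fix $t\in(0,\infty)^n$, write $z=(t_i/y_i)_i$, and set $T(y)=y-Rz$. The equation $T(y)=x$ describes the critical points of
$\frac12(y-x)^\top R^{-1}(y-x)-\sum_it_i\log|y_i|$.
On each open orthant $b$ this function is strictly convex and has compact sublevel sets. So there is exactly one solution $y^b$ in $b$; let $z^b$ be the corresponding $z$. The Jacobian of $T$ at $y^b$ is
$$
w_b^{-1}:=\det\big(\Id+R\,{\rm diag}((z_i^b)^2/t_i)\big)>0.
$$
Thus $T$ maps each orthant diffeomorphically onto $\mathbb{R}^n$.

For $b\ne b'$, the nonzero vector $y^b-y^{b'}$ lies in the kernel of $\Id+R\,{\rm diag}(z_i^bz_i^{b'}/t_i)$. Expanding in principal minors, we get
$$
\sum_I\frac{\det R_I}{t_I}z_I^bz_I^{b'}=\frac{\delta_{bb'}}{w_b}.
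$$
Hence the square matrix with entries $(w_b\det R_I/t_I)^{1/2}z_I^b$ has orthonormal rows. Its columns are then orthonormal too, that is,
$\sum_bw_bz_I^bz_J^b=\delta_{IJ}t_I/\det R_I$.
Since $\varphi_R(T(y))=\varphi_R(y)\exp(\sum_it_i-\frac12z^\top Rz)$, a change of variables on each orthant gives
$$
\int\varphi_R(y)e^{-z^\top Rz/2}z_Iz_J\,dy=e^{-\sum_it_i}\,\delta_{IJ}\frac{t_I}{\det R_I}.
$$
Multiply by $\prod_it_i^{a_i-1}/\Gamma(a_i)$, integrate in $t$, and substitute $t_i=|y_i|\chi_i$. Then $z=\xi$ and $z^\top Rz=\|\chi\|^2+2Q$. By the duplication formula,
$E[|Z|^{a_i}]\int_0^\infty u^{a_i-1}e^{-u^2/2}du=\Gamma(a_i)$,
so the left side becomes $G\,E[e^{-Q}\xi_I\xi_J]$. This proves (\ref{O}). Absolute convergence for $I\neq J$ follows from the case $I=J$ by the Cauchy--Schwarz inequality.
\epf

By (\ref{O}), $E[e^{-Q}]=1/G$ and $E[Qe^{-Q}]=0$. We also have
$$
1-(1+q)e^{-q}=q^2\int_0^1re^{-qr}\,dr\ge\tfrac14\min\{1,q^2\},\qquad q\in\mathbb{R}.
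$$
Indeed, the integral is at least $1-2/e$ for $q\le1$, and the left side increases for $q\ge0$. Therefore
\begin{equation}\label{def}
\eps:=1-\frac1G=E\left[1-(1+Q)e^{-Q}\right]\ge\frac14E[\min\{1,Q^2\}].
\end{equation}
In particular $G\ge1$. It follows that, for every event $\Omega$,
\begin{equation}\label{TV}
|P(\Omega)-\nu(\Omega)|\le E[(1-Ge^{-Q})_+]\le E[\min\{1,|Q|\}]\le2\sqrt\eps.
\end{equation}
When $\eps$ is small, (\ref{TV}) lets us combine the independence available under $P$ with the orthogonality available under $\nu$.

\section{Proof of the stable GPI (\ref{SGPI})}\label{sec3}

Both sides of (\ref{SGPI}) are continuous in $R$, so we may assume that $R$ is positive definite. Since $G-1\ge\eps$, it suffices to find a universal $\eps_0>0$ such that
\begin{equation}\label{goal}
W_R(a)\le C\eps\qquad\mbox{whenever }\eps\le\eps_0.
\end{equation}
We assume $\eps\le\eps_0$ from now on, and we decrease $\eps_0$ finitely many times. The constants $c,C$ do not depend on $\eps_0$.

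Let $\chi'$ be an independent copy of $\chi$, also independent of $Y$. Set
$$
\eta_i=\chi_i-\chi_i',\qquad \bar a_i=\min\{1,a_i\},\qquad h_i=\sum_{j\ne i}\rho_{ij}\xi_j.
$$

\subsection{Preliminary estimates}

For a random variable $T\ge0$, the Cauchy--Schwarz inequality gives
$(E[T])^2\le E[T/(1+T)]\,E[T+T^2]$. Consequently,
\begin{equation}\label{SM}
E[T^2]\le K\big(E[T]+(E[T])^2\big)\ \Longrightarrow\ E[\min\{1,T\}]\ge\frac{\min\{1,E[T]\}}{2K+1}.
\end{equation}
Recall that $E[\chi_i^2]=a_i$ and ${\rm Var}(\chi_i^2)=2a_i$.

\begin{lem}\label{chi}
For every $i$, we have $P(|\eta_i|\ge c)\ge c\,\bar a_i$. If $i\in S$, then $E[\chi_i]\le Ca_i$ and
\begin{align}
E[\min\{1,\beta\eta_i^2\}]&\ge c\min\{1,a_i\log(1+\beta)\},&&\beta\ge0,\label{chi1}\\
E[\min\{1,\sqrt\beta\,\chi_i\}]&\le Ca_i\log(1+\beta),&&\beta\ge\tfrac14.\label{chi2}
\end{align}
\end{lem}

\pf We drop the index $i$. For $a\ge1$, Stirling's formula shows that the density of $\chi$ is bounded by a universal constant. This gives the first claim.

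For $a<1$, the density is within universal factors of $au^{a-1}e^{-u^2/2}$. Direct integration gives $E[\chi]\le Ca$ and (\ref{chi2}). Moreover,
$$
P(|\eta|\ge1)\ge P(2\le\chi\le3)P(\chi'\le1)\ge ca,
$$
which gives the first claim, and also (\ref{chi1}) for $\beta\le16$. For $16\le\beta\le\max\{16,e^{2/a}\}$, put $r=\beta^{-1/2}$. Then $r^a\ge\frac14$, and
$$
P(|\eta|\ge r)\ge P(2r\le\chi\le1)P(\chi'\le r)\ge c\,(1-(2r)^a)\,r^a\ge c\min\{1,a\log\beta\}.
$$
For larger $\beta$, (\ref{chi1}) follows by monotonicity.
\epf

\begin{lem}\label{resample}
Let $T_1=\sum_i\eta_i^2h_i^2$ and $T_2=\sum_{i<j}\rho_{ij}^2\eta_i^2\eta_j^2$. Then
$$
E[\min\{1,T_1+T_2\}]\le C\eps.
$$
\end{lem}

\pf For $r\in\{-1,1\}^n$, put $\chi_i^r=(\chi_i+\chi_i'+r_i\eta_i)/2$. Define $Q^r$, $h_i^r$ and $T_1^r$ by replacing $\chi$ with $\chi^r$, which leaves $\eta_i^2$ unchanged. Let $E_r$ denote the average over $r$.

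The function $Q^r$ is a multilinear polynomial of degree at most two in $r$. Its coefficient of $r_ir_j$ is $\pm\rho_{ij}\eta_i\eta_j/4$, and its partial derivative in $r_i$ is $\pm\eta_ih_i^r/2$. By Parseval's identity,
$$
E_r[T_1^r+T_2]\le24E_r[(Q^r)^2].
$$
Bonami's inequality \cite{Bo} states that $E_r[f^4]\le81(E_r[f^2])^2$ for polynomials $f$ of degree at most two. So (\ref{SM}) and Jensen's inequality give
$$
E_r[\min\{1,(Q^r)^2\}]\ge c\min\{1,E_r[T_1^r+T_2]\}\ge c\,E_r[\min\{1,T_1^r+T_2\}].
$$
For each $r$, $(Y,\chi^r,\chi^{-r})$ has the same law as $(Y,\chi,\chi')$. Take expectations and apply (\ref{def}).
\epf

The next lemma will replace fourth moment bounds, which we do not have under $\nu$.

\begin{lem}\label{anti}
Let $D=\sum_Id_I\xi_I^2$, where $I$ runs over subsets of $L$ of size at most two and $d_I\ge0$. Suppose that $m=E[D]>0$. If $E_\nu[g]=0$ and $E_\nu[g^2]\le Km^2$, then
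$$
\nu(D+g\ge m/160)\ge c_K,
$$
where $c_K>0$ depends only on $K$.
\end{lem}

\pf Since $E[\chi_i^4]\le3a_i^2$ for $i\in L$, Minkowski's inequality gives $E[D^2]\le9m^2$. By the Paley--Zygmund inequality, $P(D\ge m/2)\ge1/36$. Hence $\nu(D\ge m/2)\ge1/40$ by (\ref{TV}).

Let $p$ be the probability to be estimated. Outside the event in question, $g\le m/160-D$. Thus
$$
0=E_\nu[g]\le m\sqrt{Kp}+\frac m{160}-\frac m2\Big(\frac1{40}-p\Big),
$$
so $\sqrt{Kp}+p/2\ge1/160$.
\epf

\subsection{The correlations are small}

We first show that
\begin{equation}\label{Vbar}
\bar V:=\sum_{i<j}\bar a_i\bar a_j\rho_{ij}^2\le C\eps.
\end{equation}
By Lemma \ref{chi}, $T_2$ stochastically dominates $cT$, where $T=\sum_{i<j}\rho_{ij}^2B_iB_j$ and the $B_i$ are independent Bernoulli variables with means $p_i=c\bar a_i\le1$. Put $v=E[T]$ and $d_i=\sum_{j\ne i}p_j\langle v_i,v_j\rangle^2$.

Each $d_i$ is at most the largest eigenvalue of $\sum_jp_jv_jv_j^\top$. This is also the largest eigenvalue of the matrix $(\sqrt{p_jp_k}\,\rho_{jk})$, so $d_i\le1+\sqrt{2v}$. Moreover, $\sum_ip_id_i=2v$. Separating equal, overlapping and disjoint pairs of indices, we get
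$$
E[T^2]\le v+\sum_ip_id_i^2+v^2\le C(v+v^2).
$$
By (\ref{SM}) and Lemma \ref{resample}, $\min\{1,v\}\le C\eps$. This proves (\ref{Vbar}).

In particular, $R_L\ge\frac12\Id$ if $\eps_0$ is small. So (\ref{O}) implies
\begin{equation}\label{four}
E_\nu[g]=0,\quad E_\nu[g^2]\le16\sum_Ib_I^2a_I\qquad\mbox{for }\ g=\sum_{I\subset L,\ 1\le|I|\le4}b_I\xi_I.
\end{equation}

\subsection{The weighted row sums are small}

Write $h_i=h_i^L+h_i^S$ according to whether the summation index lies in $L$ or in $S$, and set
$$
\beta_i=\sum_{j\in L\setminus\{i\}}a_j\rho_{ij}^2,\qquad\gamma_i=\sum_{j\in S\setminus\{i\}}a_j\rho_{ij}^2.
$$
By (\ref{O}), $E_\nu[(h_i^L)^2]=\beta_i$ and $E_\nu[(h_i^S)^2]=\gamma_i$. By (\ref{Vbar}), $\sum_i\bar a_i\gamma_i\le C\eps$. We will show that
\begin{equation}\label{rows}
\sum_{i\in L}\beta_i+\sum_{i\in S}a_i\log(1+\beta_i)\le C\eps.
\end{equation}

We have
$$
(h_i^L)^2=\sum_{j\in L\setminus\{i\}}\rho_{ij}^2\xi_j^2+g_i,\qquad
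g_i:=\sum_{j,k\in L\setminus\{i\},\ j\ne k}\rho_{ij}\rho_{ik}\xi_j\xi_k.
$$
By (\ref{four}), $E_\nu[g_i]=0$ and $E_\nu[g_i^2]\le32\beta_i^2$. So Lemma \ref{anti} gives $\nu(|h_i^L|\ge c\sqrt{\beta_i})\ge c$.

Fix a large universal constant $K$ and let ${\cal J}=\{i:\beta_i>K\gamma_i\}$. Chebyshev's inequality for $h_i^S$ under $\nu$, followed by (\ref{TV}), gives a universal $c_1>0$ with
$$
P(h_i^2\ge c_1\beta_i)\ge c_1,\qquad i\in{\cal J}.
$$
Define
$$
\bar T=\sum_{i\in{\cal J}}\min\{1,\beta_i\eta_i^2\},\qquad
T=\sum_{i\in{\cal J}}\min\{1,\beta_i\eta_i^2\}\,{\bf1}_{\{h_i^2\ge c_1\beta_i\}}.
$$
Under $P$, the variable $\eta_i$ is independent of $h_i$, so $E[T]\ge c_1E[\bar T]$. The summands of $\bar T$ are independent and lie in $[0,1]$, so
$E[T^2]\le E[\bar T^2]\le E[\bar T]+(E[\bar T])^2$.
Since $T\le T_1/c_1$, (\ref{SM}) and Lemma \ref{resample} yield $E[\bar T]\le C\eps$.

By Lemma \ref{chi}, the $i$th summand of $\bar T$ has mean at least $c\min\{1,\beta_i\}$ for $i\in L$, and at least $c\min\{1,a_i\log(1+\beta_i)\}$ for $i\in S$. As $\eps_0$ is small, none of these minima equals $1$. Hence the indices in ${\cal J}$ contribute at most $C\eps$ to (\ref{rows}). The other indices contribute at most $K\sum_i\bar a_i\gamma_i\le C\eps$. This proves (\ref{rows}).

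Since $\log(1+\beta_i+\gamma_i)\le\log(1+\beta_i)+\gamma_i$, the second sum in $W_R(a)$ is at most $C\eps$.

\subsection{The pairs of large exponents}

To finish the proof of (\ref{goal}), we must bound
$$
V=\sum_{i<j,\ i,j\in L}a_ia_j\rho_{ij}^2=\frac12\sum_{i\in L}a_i\beta_i.
$$
We may assume that $V>K_1\eps$ for a large universal constant $K_1$. Let $Q_L$ be the part of $Q$ with both indices in $L$. We show that $Q_L$ is often of size $\sqrt V$, while $Q-Q_L$ is usually of size at most $\sqrt\eps$.

Let ${\cal F}$ be the $\sigma$-field generated by $Y$ and $(\chi_j)_{j\in L}$, and let
$\Omega_0=\{E[Ge^{-Q}\,|\,{\cal F}]\ge\frac12\}$.
Since $\nu(\Omega_0^c)\le\frac12P(\Omega_0^c)$, (\ref{TV}) gives $P(\Omega_0^c)\le4\sqrt\eps$. Also,
\begin{equation}\label{transfer}
E[F{\bf1}_{\Omega_0}]\le2E_\nu[F]\qquad\mbox{for every ${\cal F}$-measurable }F\ge0.
\end{equation}

\medskip\noindent{\it The part $Q_L$.} With all indices in $L$, we have $Q_L^2=D+g+N$, where
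\begin{align*}
D&=\sum_{i<j}\rho_{ij}^2\xi_i^2\xi_j^2,\qquad N=\sum_i(\chi_i^2-a_i)g_i,\\
g&=\sum_ia_ig_i+2\sum_{i<j<k<l}(\rho_{ij}\rho_{kl}+\rho_{ik}\rho_{jl}+\rho_{il}\rho_{jk})\,\xi_i\xi_j\xi_k\xi_l.
\end{align*}
Here $E[D]=V$ and $E_\nu[g]=0$. In $L^2(\nu)$, the first sum in $g$ has norm at most $C\sum_ia_i\beta_i\le CV$. By (\ref{four}), so does the second. Lemma \ref{anti} and (\ref{TV}) therefore give $P(D+g\ge cV)\ge c$.

By the Cauchy--Schwarz inequality, (\ref{transfer}) and (\ref{rows}),
$$
E[|N|{\bf1}_{\Omega_0}]\le\sum_{i\in L}\sqrt{2a_i}\,\big(2E_\nu[g_i^2]\big)^{1/2}\le C\sum_{i\in L}\sqrt{a_i}\,\beta_i\le C\sqrt{V\eps}.
$$
For $K_1$ large and $\eps_0$ small, Markov's inequality now gives a universal $c_2>0$ with
\begin{equation}\label{QL}
P(|Q_L|\ge c_2\sqrt V)\ge c_2.
\end{equation}

\medskip\noindent{\it The remaining part.} Let $S_1=\{i\in S:\beta_i\ge\frac14\}$ and write $Q-Q_L=Q_1+Q_2+Q_3$. Here $Q_1=\sum_{i\in S_1}\xi_ih_i^L$, the sum $Q_2$ collects the pairs in $S$ with $|\rho_{ij}|>\frac12$, and $Q_3$ collects all remaining pairs.

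For $Q_1$, we use
$$
\min\{1,|Q_1|\}\le\sum_{i\in S_1}\min\{1,\sqrt{\beta_i}\,\chi_i\}\left(1+\frac{|h_i^L|}{\sqrt{\beta_i}}\right).
$$
For $i\in S$, the variable $\chi_i$ is independent of ${\cal F}$, while $h_i^L$ is ${\cal F}$-measurable. So (\ref{chi2}), (\ref{transfer}) and (\ref{rows}) give
$E[\min\{1,|Q_1|\}{\bf1}_{\Omega_0}]\le C\eps$.

For $Q_2$, the bound $E[\chi_i]\le Ca_i$ gives $E[|Q_2|]\le C\bar V\le C\eps$.

Every pair in $Q_3$ has $|\rho_{ij}|\le\frac12$. By (\ref{O}), (\ref{Vbar}) and (\ref{rows}),
$$
E_\nu[Q_3^2]\le\frac43\Big(\bar V+\sum_{i\in S\setminus S_1}a_i\beta_i\Big)\le C\eps.
$$
Combining these three bounds with (\ref{TV}), we obtain, for every $\lambda\ge1$,
\begin{equation}\label{rest}
P(|Q-Q_L|>3\lambda\sqrt\eps)\le C\lambda^{-2}+C\sqrt\eps.
\end{equation}

Choose $\lambda$ and $\eps_0$ so that the right side of (\ref{rest}) is at most $c_2/2$. Then increase $K_1$ so that $3\lambda\sqrt\eps\le c_2\sqrt V/2$. By (\ref{QL}), $|Q|\ge c_2\sqrt V/2$ with probability at least $c_2/2$. Hence (\ref{def}) gives $\min\{1,V\}\le C\eps$, and so $V\le C\eps$. This proves (\ref{goal}), and with it (\ref{SGPI}).

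\subsection{The converse bound}

Suppose that all $a_i\ge1$ and $W=W_R(a)\le\frac18$. Let $B$ have zero diagonal and off-diagonal entries $\sqrt{a_ia_j}\,|\rho_{ij}|$. Then $\|R-\Id\|_F\le\|B\|_F=\sqrt{2W}\le\frac12$. Hence $\varphi_R/\varphi_\Id$ is square integrable for the standard Gaussian measure.

The Hermite expansion of this function is $\sum_\alpha c_\alpha H_\alpha$, where
$\sum_\alpha c_\alpha x^\alpha=\exp(\sum_{i<j}\rho_{ij}x_ix_j)$.
Using $E[|Z|^bH_{2k}(Z)]=E[|Z|^b]\prod_{m=0}^{k-1}(b-2m)$, we get
$$
G_R(a)=\sum_{k_1,\dots,k_n\ge0}c_{2k}\prod_{i=1}^n\prod_{m=0}^{k_i-1}(a_i-2m).
$$
Since $|a_i-2m|\le(2m+1)a_i$, the inner product over $m$ is at most $E[(\sqrt{a_i}Z)^{2k_i}]$ in absolute value. Also, $|c_\alpha|$ is at most the corresponding coefficient with $|\rho_{ij}|$ in place of $\rho_{ij}$. Thus, with a standard Gaussian vector $\zeta$,
$$
G_R(a)\le E[e^{\zeta^\top B\zeta/2}]=\det(\Id-B)^{-1/2}\le e^{\|B\|_F^2/2}=e^W.
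$$
The last inequality uses ${\rm tr}\,B=0$ and $-\log(1-\mu)\le\mu+\mu^2$ for $|\mu|\le\frac12$. The proof of Theorem \ref{thm1} is complete.
\epf

\section{Proof of the reverse GPI (\ref{RGPI})}\label{sec4}

\subsection{An identity for imaginary exponents}

Fix $u_1,\dots,u_n>0$ and put $z_j={\rm i}u_j$. For positive definite $R$, define a linear functional on polynomials $p(x)$ in $n$ variables by
$$
\ell_R(p)=\frac1{\prod_jE[|Z|^{z_j}]}\int_{\mathbb{R}^n}\prod_j|w_j|^{z_j}\,[p(-\nabla)\varphi_R](w)\,dw.
$$
The denominator is nonzero, because $E[|Z|^z]=2^{z/2}\Gamma(\frac{z+1}2)/\sqrt\pi$. Note that $\ell_R(1)=G_R({\rm i}u)$.

\begin{lem}\label{planch}
For every positive definite correlation matrix $R$,
\begin{equation}\label{P}
\sum_{I\subset\{1,\dots,n\}}\frac{\det R_I}{u_I}\,|\ell_R(x_I)|^2=1.
\end{equation}
\end{lem}

The left side is built from the same determinant as Lemma \ref{orth}, but there are no real branches to sum over. We show instead that it does not depend on $R$. The ingredients are integration by parts, as in Aomoto's theory of hypergeometric integrals, and the heat equation for $\varphi_R$, known as Plackett's identity.

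\medskip
\pf Let $H=R-\Id$ and $\Sigma=\Id+tH$ for $0\le t\le1$. Write $\ell=\ell_\Sigma$, and let a dot denote $d/dt$. At $t=0$ we have $\ell(1)=1$, and $\ell(x_I)=0$ for $I\ne\emptyset$ by oddness. So (\ref{P}) holds at $t=0$.

Since $w_j\varphi_\Sigma=-(\Sigma\nabla\varphi_\Sigma)_j$, we have
$$
w_j\,p(-\nabla)\varphi_\Sigma=\big[(\Sigma x)_jp+\partial_jp\big](-\nabla)\varphi_\Sigma.
$$
For every Schwartz function $\psi$,
$-\int|w_j|^{z_j}\partial_j(w_j\psi)\,dw_j=z_j\int|w_j|^{z_j}\psi\,dw_j$.
Together with $\dot\varphi_\Sigma=\frac12\nabla^\top H\nabla\varphi_\Sigma$, this gives
\begin{equation}\label{A}
\ell\big(x_j(\Sigma x)_jp+x_j\partial_jp-z_jp\big)=0,\qquad\dot\ell(p)=\tfrac12\ell\big((x^\top Hx)\,p\big).
\end{equation}
Define a second linear functional, on polynomials in $y$, by $\ell^*(y^\alpha)={\rm i}^{|\alpha|}\,\overline{\ell(x^\alpha)}$. Conjugating (\ref{A}) for monomials and using $\bar z_j=-z_j$, we get
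\begin{equation}\label{B}
\ell^*\big(y_j(\Sigma y)_jp-y_j\partial_jp-z_jp\big)=0,\qquad\dot\ell^*(p)=-\tfrac12\ell^*\big((y^\top Hy)\,p\big).
\end{equation}

Let $\Lambda=\ell\otimes\ell^*$ act on polynomials in $(x,y)$, and set
$$
d_j=\frac{x_jy_j}{z_j},\qquad D={\rm diag}(d_j),\qquad M=\Id+D\Sigma,\qquad\Delta=\det M.
$$
Since $\Delta=\sum_I(\det\Sigma_I)\,x_Iy_I/z_I$, the left side of (\ref{P}) for $\Sigma$ equals $\Lambda(\Delta)$. By (\ref{A}) and (\ref{B}),
\begin{equation}\label{der}
\frac d{dt}\Lambda(\Delta)=\Lambda(\dot\Delta)+\tfrac12\Lambda\big((x^\top Hx-y^\top Hy)\Delta\big).
\end{equation}

For a polynomial $p(x,y)$, apply the first relation in (\ref{A}) to $y_jp/z_j$ and the first relation in (\ref{B}) to $x_jp/z_j$. Subtracting, we obtain
\begin{equation}\label{key}
\Lambda\big((M(x-y))_j\,p\big)=-\Lambda\big(d_j(\partial_{x_j}+\partial_{y_j})p\big).
\end{equation}
We use this with $p=p_j$, the $j$th entry of the row vector $(x+y)^\top H\,{\rm adj}M$. On one hand,
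$$
\sum_jp_j\,(M(x-y))_j=(x+y)^\top H(x-y)\,\Delta=(x^\top Hx-y^\top Hy)\Delta.
$$
On the other hand, $x_j$ and $y_j$ occur only in row $j$ of $M$, so they do not occur in column $j$ of ${\rm adj}M$. Hence $(\partial_{x_j}+\partial_{y_j})p_j=2(H\,{\rm adj}M)_{jj}$. Summing (\ref{key}) over $j$ and using Jacobi's formula, we get
$$
\tfrac12\Lambda\big((x^\top Hx-y^\top Hy)\Delta\big)=-\Lambda\big({\rm tr}(DH\,{\rm adj}M)\big)=-\Lambda(\dot\Delta).
$$
Thus the derivative (\ref{der}) vanishes, and (\ref{P}) follows.
\epf

\noindent{\bf Proof of Theorem \ref{thm3}.}\ \ Rescaling $X_j$ changes neither side, so we may assume unit variances. For positive definite $R$, keeping only the term $I=\emptyset$ in (\ref{P}) gives $|G_R({\rm i}u)|\le1$. The singular case follows by dominated convergence, on writing $X=R^{1/2}\zeta$ with $\zeta$ standard Gaussian.
\epf

\subsection{From imaginary to positive exponents}

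\noindent{\bf Proof of Theorem \ref{thm2}.}\ \ The function $s\mapsto G_R(sa)$ is holomorphic for ${\rm Re}\,s>-1/|a|$, by H\"older's inequality. Take $v_i\in\mathbb{R}^n$, let $\theta$ be uniform on the unit sphere, and put $U(\theta)=\prod_i|\langle v_i,\theta\rangle|^{a_i}$. Polar coordinates give
\begin{equation}\label{polar}
G_R(sa)=\frac{\pi^{n/2}}{\Gamma(n/2)}\cdot\frac{\Gamma\big(\frac{n+s|a|}2\big)}{\prod_i\Gamma\big(\frac{1+sa_i}2\big)}\cdot E[U(\theta)^s].
\end{equation}
Let $\kappa=\prod_i(|a|/a_i)^{a_i/2}$, so that $\Pi:=\Pi_R(a)=\kappa\max U$. By Stirling's formula, the middle factor in (\ref{polar}) is asymptotic to a positive constant times $s^{(n-1)/2}\kappa^s$, uniformly as $|s|\to\infty$ with ${\rm Re}\,s\ge0$. For real $s\to\infty$ this gives $G_R(sa)^{1/s}\to\Pi$. It also shows that
$$
F(s):=G_R(sa)\,\Pi^{-s}
$$
grows at most polynomially on the half-plane ${\rm Re}\,s\ge0$.

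By Theorem \ref{thm3} and complex conjugation, $|F|\le1$ on the imaginary axis. The Phragm\'en--Lindel\"of principle gives $|F|\le1$ on the whole half-plane. Thus $G_R(sa)\le\Pi^s$ for every $s>0$. This proves (\ref{RGPI}) and the formula for the supremum.

If equality holds in (\ref{RGPI}), then $F\equiv1$ by the maximum principle. The derivative of $G_R(sa)$ at $s=0$ is $\sum_ia_i(E[\log|X_i|]-E[\log|Z|])=0$. Hence $\Pi=1$ and $G_R(a)=1$, so $R=\Id$ by Theorem \ref{thm1}. Conversely, $G_\Id(a)=1$, and $\Pi_\Id(a)=1$ by the weighted AM--GM inequality.
\epf

\subsection{Polarization and permanents}

\noindent{\bf Proof of Corollary \ref{cor1}.}\ \ Let $\delta=\|R-\Id\|_F$. The case $\delta=0$ is an equality, so assume $\delta>0$. Take all exponents equal to $s=1/\delta$.

If $s\ge1$, then $W_R(a)=s^2\delta^2/2=\frac12$. If $s<1$, put $r_i=\sum_{j\ne i}\rho_{ij}^2$. Then $r_i=(R^2)_{ii}-1\le\lambda_{\max}(R)-1\le\delta$, so $sr_i\le1$ and
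$$
W_R(a)=s\sum_i\log(1+sr_i)\ge\frac{s^2}2\sum_ir_i=\frac12.
$$
In both cases, Theorems \ref{thm1} and \ref{thm2} give
$$
\Big(n^{n/2}\max_{\|x\|=1}\prod_i|\langle v_i,x\rangle|\Big)^{1/\delta}=\Pi_R(a)\ge G_R(a)\ge1+\frac c2.
$$
Raise this to the power $\delta$.
\epf

\noindent{\bf Proof of Corollary \ref{cor2}.}\ \ By homogeneity, we may assume that $\|v_j\|=1$ for all $j$. Let $\zeta$ be a standard real Gaussian vector in $\mathbb{C}^n=\mathbb{R}^{2n}$. Wick's formula gives
${\rm per}\,A=E[\prod_j\frac12|\langle v_j,\zeta\rangle|^2]$
(see \cite[Section 2]{YP}). Let $\omega_1,\dots,\omega_n$ be independent and uniform on the unit circle. Since $\frac12|w|^2=E_\omega[({\rm Re}\,\omega_jw)^2]$, we have
\begin{equation}\label{phase}
{\rm per}\,A=E_\omega E\Big[\prod_j\big({\rm Re}\,\omega_j\langle v_j,\zeta\rangle\big)^2\Big].
\end{equation}
For fixed $\omega$, each map $x\mapsto{\rm Re}\,\omega_j\langle v_j,x\rangle$ is a real linear functional of norm one. By Theorem \ref{thm2} with all exponents equal to $2$, the inner expectation is at most
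$$
\max_{\|x\|^2=n}\prod_j\big({\rm Re}\,\omega_j\langle v_j,x\rangle\big)^2\le\max_{\|x\|^2=n}\prod_j|\langle v_j,x\rangle|^2.
$$
Averaging over $\omega$ completes the proof.
\epf

\section{Concluding remarks}\label{sec5}

{\bf Remark 1}\ \ The shape of (\ref{SGPI}) is already visible for $n=2$ and $\rho_{12}=1$, where
$$
G_R(a)=\frac{\sqrt\pi\,\Gamma(\frac{a_1+a_2+1}2)}{\Gamma(\frac{a_1+1}2)\Gamma(\frac{a_2+1}2)}.
$$
For fixed $a_2\ge1$ and $a_1\to0$, the deficit is asymptotic to
$\frac{a_1}2[\psi(\frac{a_2+1}2)-\psi(\frac12)]$,
where $\psi$ is the digamma function. This is comparable to $a_1\log(1+a_2)$, so the logarithm in $W_R$ is needed. For $a_1=1$ and $a_2\to\infty$, the ratio $G_R(a)$ is of order $\sqrt{a_2}$ while $W_R(a)=a_2$. So $\min\{1,W_R\}$ cannot be replaced by $W_R$. We have not determined the best constant $c$ or the true growth of $G_R$ when $W_R$ is large, and our converse bound covers only exponents at least $1$.

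\vskip0.4cm
\noindent{\bf Remark 2}\ \ By Theorems \ref{thm1} and \ref{thm2}, the function $s\mapsto G_R(sa)^{1/s}$ always lies between its limits $1$ at zero and $\Pi_R(a)$ at infinity. This suggests the following statement, which we have not been able to prove.

\begin{con}
For every correlation matrix $R$ and all $a_1,\dots,a_n>0$, the function $s\mapsto G_R(sa)^{1/s}$ is nondecreasing on $(0,\infty)$.
\end{con}

Averaging over phases as in (\ref{phase}) and applying Jensen's inequality, one sees that it would imply Pate's conjecture \cite{Pate}:
$$
{\rm per}(A\otimes J_k)\ge(k!)^n({\rm per}\,A)^k,
$$
where $A$ is positive semidefinite and $J_k$ is the $k\times k$ matrix of ones. As observed in \cite{YP}, the inequality of Corollary \ref{cor2} is the limit of this conjecture as $k\to\infty$.

\end{document}
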